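\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conjHW}{Conjecture ${\rm HW}(Z)$}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On smooth hypersurfaces over $\Z$ and their points\\ modulo $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z\subset\PP^{n-1}_\Z$ be a hypersurface of degree $d$, smooth over $\Z$,
with $n,d\geq 3$. Under the Hasse--Weil conjecture for $Z$, Chenevier proved that
$n(d-2)/d$ exceeds $661.168$ for odd $n$ and $555.6408$ for even $n$. We give a
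short proof that can be checked by hand, and obtain the larger constants $769$
and $560$. Besides the explicit formula, it uses the log-concavity and the
variance of the Hodge numbers, and the trivial bounds on $|Z(\F_2)|$ and $|Z(\F_3)|$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The question}

Fix integers $n,d\geq 3$. Can a hypersurface of degree $d$ in $\PP^{n-1}_\Z$ be
smooth over $\Z$? No example is known. The case $n=3$ is excluded by the theorem
of Abrashkin and Fontaine on abelian varieties over $\Z$ \cite{abrashkin,fontaine}.
Mestre \cite{mestre} showed how statements of this kind follow from the expected
analytic properties of $L$-functions, by means of the explicit formula.
Chenevier \cite{ch} recently applied that method to hypersurfaces, and found that
it rules them out up to surprisingly large dimensions. The purpose of this note
is to give a simpler proof of his result.

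\subsection{The main statement}

Let $Z\subset\PP^{n-1}_\Z$ be a hypersurface of degree $d$, smooth over $\Z$.
For a prime $p$, write $Q_p(t)$ for $\det(1-t\,{\rm Frob}_p)$ on
${\rm H}^{n-2}(Z_{\overline{\F}_p},\Q_\ell)$, where $\ell\neq p$. By Deligne
\cite{deligne}, this polynomial lies in $\Z[t]$, is independent of $\ell$, and has
reciprocal roots of modulus $p^{(n-2)/2}$. For ${\rm Re}\,s>1$, put
\[
\Lambda(s,Z)=\Lambda_\infty(s,Z)\prod_p Q_p\bigl(p^{-s-(n-2)/2}\bigr)^{-1},
\]
where $\Lambda_\infty(s,Z)$ is Serre's archimedean factor \cite{serre}, written
out in \eqref{eq:gamma}. If $n$ is even, let $r$ be the dimension of the span in
${\rm H}^{n-2}(Z(\C),\Q)$ of the classes of algebraic cycles defined over $\Q$.
If $n$ is odd, let $r=0$. With $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, the
hypothesis of \cite{ch} is the following.

\begin{conjHW}
The function $\Lambda(s,Z)$ extends meromorphically to $\C$ and satisfies
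$\Lambda(1-s,Z)=\pm\Lambda(s,Z)$. The quotient $\Lambda(s,Z)/\xi(s)^r$ is entire,
and is bounded on vertical strips.
\end{conjHW}

\begin{thmA}
Let $n,d\geq 3$, and let $Z\subset\PP^{n-1}_\Z$ be a degree $d$ hypersurface,
smooth over $\Z$, for which ${\rm HW}(Z)$ holds. Then
\[
n\,\frac{d-2}{d}>769\quad\text{if $n$ is odd},\qquad
n\,\frac{d-2}{d}>560\quad\text{if $n$ is even}.
\]
\end{thmA}

The main theorem of \cite{ch} is the same statement with the constants $661.168$
and $555.6408$, so it is contained in Theorem A.

\subsection{Ideas of the proof and plan}

The explicit formula gives an upper bound for the average of a convex function
over the Hodge weights of $Z$. In \cite{ch} the test function is supported in
$[-\log 2,\log 2]$, so that no prime contributes. Jensen's inequality and the
variance of the weights then yield constants near $300$ and $277$
\cite[\S 4]{ch}. To reach the final constants, Chenevier proves a weighted local
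limit theorem with explicit error terms, and treats $2385$ pairs $(n,d)$ by
computer \cite[\S\S 5--6]{ch}. We replace these steps by two observations.

First, the Hodge numbers decrease away from the middle. Their distribution is
therefore a mixture of uniform laws, as in Khinchin's description of unimodal
distributions \cite[\S V.9]{feller}. We apply Jensen's inequality to the
\emph{lengths} of these uniform laws instead of to the weights. This is more
efficient, and reduces everything to the mean length $M$, which is at most about
$\sqrt{n(d-2)/d}$ (Sect.~\ref{sec:hodge}).

Second, the inclusion $Z(\F_p)\subset\PP^{n-1}(\F_p)$ bounds the normalized trace
of Frobenius on primitive cohomology by $p^{n/2}$, while the Betti number is at
least $2^{n-2}$. For $p=2,3$ and large $n$, the trace is negligible in comparison.
So we may double the support of the test function at little cost. This leaves
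enough room to use a piecewise polynomial in place of Odlyzko's function, and to
estimate the archimedean term in closed form (Sect.~\ref{sec:explicit}).

The proof is concluded in Sect.~\ref{sec:proof}, by evaluating
$m\log(4\pi e/m)$ at three points.

\subsection{Earlier work and scope}

From \cite{ch} we take the general strategy, including the division by $\xi^r$
and the recourse to convexity, as well as the variance formula, which we prove
again. Counting points over $\F_2$ is the folklore way to exclude cubic surfaces;
see \cite[Prop.~3.10]{ch}, which refers to a sketch by Javanpeykar. Dividing a
test function by $\cosh(t/2)$ and keeping the terms of small primes are classical
devices \cite{poitou,mestre}. Weights in arithmetic progression, like those of
our uniform laws, occur in Miller's use of the explicit formula for the cuspidal
cohomology of ${\rm SL}_m(\Z)$ \cite{miller}.

Our argument uses the points of $Z$. Unlike that of \cite{ch}, it does not extend
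to arbitrary motives having the Hodge numbers of a hypersurface. We do not
discuss the automorphic existence results of that paper.

\section{The Hodge numbers as a mixture of uniform laws}
\label{sec:hodge}

Throughout, we set $N=n(d-2)/d$, and $\delta=1$ for even $n$, $\delta=0$ for odd $n$.

\subsection{Variance and log-concavity}

For $i\in n+2\Z$, let $h(i)$ be the primitive Hodge number of $Z(\C)$ of bidegree
$(\frac{n-2+i}{2},\frac{n-2-i}{2})$. We put $h(0)=0$ when $n$ is odd. By Griffiths
\cite{griffiths}, $h(i)$ is the coefficient of $t^{d(n+i)/2}$ in
$(t+\dots+t^{d-1})^n$. In other words, with $u(y)=2y/d-1$,
\begin{equation}\label{eq:griffiths}
h(i)=\#\bigl\{y\in\{1,\dots,d-1\}^n \;:\; u(y_1)+\dots+u(y_n)=i\bigr\}
\qquad(i\in n+2\Z).
\end{equation}
Thus $h(-i)=h(i)$, and for $i\in n+2\Z$ we have $h(i)>0$ exactly when
$|i|\leq N$. Set
\[
T=\sum_{i>0}h(i),\qquad \beta=\sum_i h(i)=2T+h(0).
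\]
We have $N\geq 1$, and for even $n$ we have $N\geq 2$ unless $(n,d)=(4,3)$. Hence
$T>0$ except for cubic surfaces, where $T=0$ and $\beta=6$.

\begin{lemma}[compare {\cite[Lemmas 2.3 and 4.4]{ch}}]\label{lem:var}
We have $\beta\geq 2^{n-2}$ and
\[
6\sum_{i>0} i^2h(i)\leq (N+2-2\delta)\,\beta .
\]
\end{lemma}

\begin{proof}
By induction on $k$, the number of $k$-tuples of nonzero elements of $\Z/d\Z$
with sum $a$ is $B_k+(-1)^k\,\mathbf{1}_{a=0}$, where $B_k=((d-1)^k-(-1)^k)/d$.
As $i$ varies, \eqref{eq:griffiths} counts the tuples $y$ with $d\mid\sum_j y_j$.
Among them, $B:=B_{n-1}$ have a given $y_1$, and
$B_{n-2}+(-1)^n\,\mathbf{1}_{y_1+y_2=d}$ have a given $(y_1,y_2)$. In particular
$\beta=(d-1)B\geq\frac23(2^{n-1}-1)\geq 2^{n-2}$.

We have $u(d-y)=-u(y)$, so $\sum_{y=1}^{d-1} u(y)=0$. Also
$\sigma:=\sum_{y=1}^{d-1}u(y)^2=(d-1)(d-2)/(3d)$. Expanding the square of
$\sum_j u(y_j)$ now gives
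\[
2\sum_{i>0}i^2h(i)=n\sigma B-(-1)^n n(n-1)\sigma
=\frac{\beta}{3}\Bigl(N-(-1)^n\frac{N(n-1)}{B}\Bigr).
\]
This settles the even case. For odd $n$, it suffices to note that
\[
B=\frac{d-2}{d}\sum_{k=0}^{n-2}(d-1)^k\geq\frac Nn\sum_{k=0}^{n-2}(k+1)
=\frac{N(n-1)}{2}.\qedhere
\]
\end{proof}

Consider the polynomials whose coefficients are nonnegative, log-concave and
without internal zeros. They are stable under products \cite[Prop.~2]{stanley},
so $(t+\dots+t^{d-1})^n$ is one of them. The sequence $(h(i))_{i\in n+2\Z}$
consists of its coefficients along an arithmetic progression, and is therefore
log-concave too. As it is symmetric, it is nonincreasing for $i\geq 0$. For even
$n$, log-concavity also gives
\begin{equation}\label{eq:logconc}
h(0)\,h(i+j)\leq h(i)\,h(j)\qquad\text{for all even } i,j>0 .
\end{equation}

\subsection{The mean length}

Assume for the moment that $T>0$. For $m\in\{\delta+2,\delta+4,\dots\}$, let
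\[
S_m=\{\delta+1,\delta+3,\dots,m-1\},\qquad
\theta_m=\frac{(m-\delta)\bigl(h(m-1)-h(m+1)\bigr)}{2T}\geq 0 .
\]
The set $S_m$ has $(m-\delta)/2$ elements. Write $\langle\phi\rangle_m$ for the
average over $S_m$ of a function $\phi$. Summation by parts gives
\begin{equation}\label{eq:mixture}
\frac1T\sum_{i>0}h(i)\,\phi(i)=\sum_m\theta_m\,\langle\phi\rangle_m .
\end{equation}
Taking $\phi=1$ shows that $\sum_m\theta_m=1$.

\begin{definition}
The \emph{mean length} is $M=\sum_m m\,\theta_m$. For $(n,d)=(4,3)$ we set $M=3$.
In all cases $M\geq\delta+2$.
\end{definition}

For real $m>\delta$ and $t>0$, define
\[
\varphi_m(t)=\frac{e^{-\delta t/2}-e^{-mt/2}}{(m-\delta)\sinh(t/2)}
=\frac{t/2}{\sinh(t/2)}\int_0^1e^{-(\delta+x(m-\delta))t/2}\,dx .
\]
The second expression shows that $\varphi_m(t)$ is convex and decreasing in $m$,
and that it extends smoothly to $t=0$ with value $1$.

\begin{prop}\label{prop:hodge}
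\begin{itemize}
\item[(i)] For all $t\geq 0$ we have $\sum_{i>0}h(i)e^{-it/2}\geq T\varphi_M(t)$.
\item[(ii)] If $n$ is odd, then $N\geq M^2-3$.
\item[(iii)] If $n$ is even and $M>3$, then $h(0)\leq 4T/(M-3)$ and
$N\geq(M+2)(M-3)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $T>0$. Direct summation gives
\[
\langle e^{-it/2}\rangle_m=\varphi_m(t),\qquad
\langle i\rangle_m=\frac{m+\delta}{2},\qquad
3\langle i^2\rangle_m=\frac{m^3-m}{m-\delta}.
\]
The last quantity is $m^2-1$ for odd $n$ and $m(m+1)$ for even $n$. All these
functions of $m$ are convex, so we may apply Jensen's inequality in
\eqref{eq:mixture}. For $\phi(i)=e^{-it/2}$ this gives (i). For $\phi(i)=i^2$,
together with Lemma~\ref{lem:var}, it gives
\begin{equation}\label{eq:second}
2T\,\frac{M^3-M}{M-\delta}\leq(N+2-2\delta)\,\beta .
\end{equation}
If $n$ is odd then $\beta=2T$, and (ii) follows.

Suppose that $n$ is even and $M>3$. We sum \eqref{eq:logconc} over all even
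$i,j>0$ and use \eqref{eq:mixture}:
\[
T^2\geq h(0)\sum_{l>0}\Bigl(\frac l2-1\Bigr)h(l)=h(0)\,T\,\frac{M-3}{4}.
\]
This is the first claim of (iii). It implies $\beta\leq 2T(M-1)/(M-3)$, so
\eqref{eq:second} yields
\[
N\geq \frac{M(M+1)}{M-1}\,(M-3)\geq(M+2)(M-3).\qedhere
\]
\end{proof}

\section{The inequality given by the explicit formula}
\label{sec:explicit}

From now on, $Z$ satisfies the assumptions of Theorem A.

\subsection{The $L$-function and its first coefficients}

Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. Serre's factor \cite[\S 3]{serre} is
\begin{equation}\label{eq:gamma}
\Lambda_\infty(s,Z)=\Gamma_\R(s)^{h^+}\,\Gamma_\R(s+1)^{h^-}
\prod_{i>0}\Bigl(\Gamma_\R\bigl(s+\tfrac i2\bigr)\,
\Gamma_\R\bigl(s+\tfrac i2+1\bigr)\Bigr)^{h(i)} .
\end{equation}
Here $h^\pm=0$ for odd $n$. For even $n$, $h^\pm$ is the multiplicity of the
eigenvalue $\pm(-1)^{(n-2)/2}$ of the involution induced on
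${\rm H}^{(n-2)/2,(n-2)/2}$ by complex conjugation on $Z(\C)$. In both cases
$h^++h^-=h(0)+\delta$.

The classes of cycles defined over $\Q$ lie in the eigenspace counted by $h^+$,
so $r\leq h^+$. Their $\ell$-adic classes are Galois invariant, so by smooth and
proper base change $(1-p^{(n-2)/2}t)^r$ divides $Q_p(t)$. We may therefore write
\begin{equation}\label{eq:euler}
\Lambda(s):=\frac{\Lambda(s,Z)}{\xi(s)^r}
=\prod_{j=1}^D\Gamma_\R(s+\kappa_j)\;\prod_p\prod_{j=1}^D(1-\alpha_{p,j}p^{-s})^{-1},
\end{equation}
with $\kappa_j\geq 0$, $|\alpha_{p,j}|=1$ and $D=\beta+\delta-r\geq 2T$. The
numbers $a_{p^k}=\sum_j\alpha_{p,j}^k$ are real, and $|a_p|\leq D$.

\begin{lemma}\label{lem:points}
For every prime $p$ we have $|a_p+r-\delta|\leq p^{n/2}$. In particular
$a_p\geq-h(0)-p^{n/2}$.
\end{lemma}

\begin{proof}
The cohomology of $Z_{\overline{\F}_p}$ is the direct sum of that of $\PP^{n-2}$
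and of the primitive part in degree $n-2$. The trace of Frobenius on the latter
is $p^{(n-2)/2}(a_p+r-\delta)$. So the Lefschetz trace formula reads
\[
|Z(\F_p)|-|\PP^{n-2}(\F_p)|=(-1)^n\,p^{(n-2)/2}\,(a_p+r-\delta).
\]
Since $0\leq|Z(\F_p)|\leq|\PP^{n-1}(\F_p)|$, the left side has absolute value at
most $p^{n-1}$. The second claim follows because $r-\delta\leq h(0)$.
\end{proof}

\subsection{The test function}

Let $g$ be the even function that vanishes outside $[-1,1]$ and satisfies
\[
g(x)=(1-x)^3(1+3x+x^2)=1-5x^2+5x^3-x^5\qquad(0\leq x\leq 1).
\]
It is of class $\mathcal C^2$. It decreases from $1$ to $0$ on $[0,1]$, where
$g'(x)=-5x(1-x)^2(2+x)$. It is also the autocorrelation of the function
$\sqrt{30}\,y(1-y)\mathbf 1_{[0,1]}(y)$, since
\[
g(x)=30\int_0^{1-x}y(1-y)(y+x)(1-x-y)\,dy\qquad(0\leq x\leq 1).
\]
Hence its Fourier transform is nonnegative. We set
\[
\lambda=\log 4,\qquad f(t)=g(t/\lambda),\qquad c_p=\frac{4\log p}{p+1}\,f(\log p).
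\]
Then $c_2=\frac{11}{24}\log 2<0.318$. As $\log 3/\log 4>0.79$, we also have
$c_3\leq g(0.79)\log 3<0.041$. Thus
\begin{equation}\label{eq:cp}
c_2,c_3\geq 0,\qquad c_2+c_3<0.36 .
\end{equation}

For a smooth function $\varphi$ on $[0,\infty[$ with $\varphi(0)=1$, put
\[
W(\varphi)=\log 2\pi+\int_0^\infty
\Bigl(\frac{f(t)\varphi(t)}{\sinh t}-\frac{e^{-t}}{t}\Bigr)dt .
\]
The functional $W$ commutes with finite averages, and it is nondecreasing because
$f\geq 0$. So $G(m):=W(\varphi_m)$ is a nonincreasing function of $m>\delta$.

\subsection{The main inequality}

We use the explicit formula of Weil and Mestre \cite[\S I.2]{mestre} in the
following form; see also \cite[\S 2.1]{miller}. Suppose that a product $\Lambda$
as in \eqref{eq:euler} is entire, is bounded on vertical strips, and satisfies
$\Lambda(1-s)=\pm\Lambda(s)$. Let $H:\R\to\R$ be even, compactly supported and of
class $\mathcal C^2$, with $H(0)=1$, and put
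$\Phi(s)=\int_\R H(t)e^{(s-1/2)t}dt$. Then
\begin{multline}\label{eq:EF}
\sum_{j=1}^D\Bigl[\log 2\pi+\int_0^\infty
\Bigl(\frac{H(t)e^{(1/2-\kappa_j)t}}{\sinh t}-\frac{e^{-t}}t\Bigr)dt\Bigr]\\
+2\sum_{p}\sum_{k\geq 1}a_{p^k}\frac{\log p}{p^{k/2}}H(k\log p)
=-\sum_\rho{\rm Re}\,\Phi(\rho).
\end{multline}
Here $\rho$ runs over the zeros of $\Lambda$, counted with multiplicity. They all
lie in the strip $0\leq{\rm Re}\,s\leq 1$.

\begin{prop}\label{prop:EF}
We have $D\,G(M)+c_2a_2+c_3a_3\leq 0$.
\end{prop}

\begin{proof}
By ${\rm HW}(Z)$ we may apply \eqref{eq:EF}, and we take $H(t)=f(t)/\cosh(t/2)$.
If ${\rm Re}\,s\in\{0,1\}$ and $y={\rm Im}\,s$, then
${\rm Re}\,\Phi(s)=\int_\R f(t)\cos(yt)\,dt\geq 0$. As $\Phi$ is bounded on the
strip, the maximum principle gives ${\rm Re}\,\Phi\geq 0$ throughout it. So the
right side of \eqref{eq:EF} is $\leq 0$. Since $f$ vanishes for $t\geq\log 4$,
the second line of the left side equals $c_2a_2+c_3a_3$.

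The first line is $\sum_jW(\psi_j)$, where
$\psi_j(t)=e^{(1/2-\kappa_j)t}/\cosh(t/2)$. By \eqref{eq:gamma}, $2T$ of the
$\kappa_j$ come in pairs $(\frac i2,\frac i2+1)$, with $h(i)$ pairs for each $i>0$.
The two functions $\psi_j$ of such a pair add up to $2e^{-it/2}$. The remaining
$D-2T$ values occur only for even $n$, and equal $0$ or $1$. For them we have
\[
\psi_j(t)\geq \frac{e^{-t/2}}{\cosh(t/2)}\geq e^{-t}=\varphi_3(t)\geq\varphi_M(t).
\]
Proposition~\ref{prop:hodge}\,(i) now gives $\sum_j\psi_j\geq D\varphi_M$, and
hence $\sum_jW(\psi_j)\geq D\,G(M)$.
\end{proof}

\subsection{The archimedean term}

For $m>0$, set
\[
F(m)=\int_0^m\log\frac{4\pi}{x}\,dx=m\log\frac{4\pi e}{m}.
\]

\begin{lemma}\label{lem:arch}
For all $m>\delta$ we have $(m-\delta)\,G(m)\geq F(m)-5.66-1.71\,\delta$.
\end{lemma}

\begin{proof}
We have $(m-\delta)G(m)=K(m)-K(\delta)$, where
\[
K(m)=m\log 2\pi+\int_0^\infty\Bigl(2w(t)\,\frac{1-e^{-mt/2}}{t^2}
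-m\,\frac{e^{-t}}t\Bigr)dt
\]
and
\[
w(t)=f(t)\cdot\frac{t}{\sinh t}\cdot\frac{t/2}{\sinh(t/2)} .
\]
As $K(0)=0$, it is enough to show that $K(m)\geq F(m)-5.66$ and $K(1)\leq 1.71$.

Comparing Taylor series gives $y\leq\sinh y\leq ye^{y^2/6}$ for $y\geq 0$. Hence
\[
f(t)\,(1-5t^2/24)\leq w(t)\leq f(t)\leq 1 .
\]
Now integrate Frullani's identity
$\int_0^\infty(e^{-xt/2}-e^{-t})\,dt/t=\log(2/x)$ over $0<x<m$. This shows that
$K(m)$ becomes $F(m)$ when $w$ is replaced by $1$. Therefore
\begin{align*}
F(m)-K(m)&=2\int_0^\infty\frac{1-w(t)}{t^2}\,(1-e^{-mt/2})\,dt\\
&\leq 2\int_0^\infty\frac{1-f(t)}{t^2}\,dt+\frac5{12}\int_0^\infty f(t)\,dt
=\frac{15}{2\lambda}+\frac{25\lambda}{144}=5.650\ldots
\end{align*}
Here we used $\int_0^\infty(1-g(x))x^{-2}dx=15/4$ and $\int_0^1g(x)\,dx=5/12$.

Finally, let $\gamma$ be Euler's constant. From $w\leq f$ and
$1-e^{-t/2}\leq t/2$ we get
\[
K(1)\leq\log 2\pi+\int_0^\infty\frac{f(t)-e^{-t}}{t}\,dt
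=\log(2\pi\lambda)+\gamma-\frac{31}{30}=1.708\ldots,
\]
since $\int_0^\infty(\mathbf 1_{t<\lambda}-e^{-t})\,dt/t=\gamma+\log\lambda$ and
$\int_0^1(1-g(x))\,dx/x=31/30$.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proof}

We have $\log(4\pi e)>3.531$, while $\log 13<2.565$, $\log 24.3<3.1905$ and
$\log 27.8<3.3251$. It follows that
\begin{equation}\label{eq:values}
F(13)>12.5,\qquad F(24.3)>8.27,\qquad F(27.8)>5.72 .
\end{equation}

\subsection{A first bound, from Deligne's estimate}

Proposition~\ref{prop:EF}, the bound $|a_p|\leq D$ and \eqref{eq:cp} give
$D\,G(M)\leq 0.36\,D$. On the other hand, Lemma~\ref{lem:arch} gives
$G(13)>(12.5-7.37)/13>0.36$. As $G$ is nonincreasing, either $D=0$ or $M>13$.

If $D=0$ then $T=0$, so $(n,d)=(4,3)$, $r=7$ and $a_2=0$. Lemma~\ref{lem:points}
with $p=2$ then reads $6\leq 4$, which is absurd. So $M>13$.

By Proposition~\ref{prop:hodge} we deduce that $n>N>150$ and $h(0)\leq 2T$. Hence
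$2T\geq\beta/2\geq 2^{n-3}$ by Lemma~\ref{lem:var}. Using $(3/4)^3<1/2$, we obtain
\begin{equation}\label{eq:negligible}
\frac{3^{n/2}}{2T}\leq 8\,(3/4)^{n/2}<8\cdot 2^{-25}<10^{-6}.
\end{equation}

\subsection{The final bound, from counting points}

We apply Proposition~\ref{prop:EF} again, this time bounding $a_2$ and $a_3$ by
Lemma~\ref{lem:points}. This gives $D\,G(M)\leq 0.36\,(h(0)+3^{n/2})$. Since
$D\geq 2T$, Proposition~\ref{prop:hodge}\,(iii) and \eqref{eq:negligible} yield
\[
G(M)\leq 0.36\,\Bigl(\frac{2\delta}{M-3}+10^{-6}\Bigr).
\]
Suppose that $M\leq 28$. We multiply by $M-\delta$, and use Lemma~\ref{lem:arch}
and $(M-1)/(M-3)<1.2$, to get
\[
F(M)\leq 5.67+\delta\,(1.71+0.72\cdot 1.2)=5.67+2.574\,\delta .
\]
The right side is $5.67$ for odd $n$ and $8.244$ for even $n$. The function $F$
decreases on $[4\pi,\infty[$, and $4\pi<13<M$. So \eqref{eq:values} forces
\[
M>27.8\quad\text{for odd }n,\qquad M>24.3\quad\text{for even }n .
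\]
These inequalities hold trivially if $M>28$. By Proposition~\ref{prop:hodge}, we
conclude that $N>27.8^2-3=769.84$ if $n$ is odd, and that
$N>26.3\cdot 21.3=560.19$ if $n$ is even. \qed

\end{document}
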